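\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,pifont,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pf}{\ding{46}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\chk}{\mathsf{chk}}
\newcommand{\prb}{\mathsf{prb}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\post}[1]{\lVert #1\rVert}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\ari}{\operatorname{ar}}
\newcommand{\paths}{\operatorname{paths}}

\title[Completeness of realizability by $\lambda$-terms]{Intuitionistic Propositional Logic Is Complete for Realizability in the Pure $\lambda$-Calculus}
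\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleene's realizability reads proofs as programs, but it validates propositional formulas that intuitionistic logic does not prove, as Rose discovered in 1953. This paper shows that the discrepancy disappears when programs are closed terms of the pure untyped $\lambda$-calculus. For every semi-sensible $\lambda$-theory, including $\beta$, $\beta\eta$, B\"ohm-tree equality and $\mathcal H^*$, a propositional formula has a uniform realizer if and only if it is an intuitionistic theorem. Three propositions suffice as values of the atoms. Moreover, a single arithmetical substitution refutes all non-theorems, so completeness also holds in the form that Rose refuted for numbers. The proof goes through a change of effect. In a calculus that can check whether a call returns properly, a realizer can be questioned along a Kripke model until the formula is seen to be forced. The pure calculus has no such check. We nevertheless simulate it, by a translator that preserves any given finite set of postconditions, and this carries the argument across.
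\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose we are given two programs, at least one of which returns an answer, and either answer will do. A Turing machine can run them in turns and report whichever finishes first. This small trick has a logical consequence. It produces a realizer of Ceitin's formula
\[
\neg(p_1\wedge p_2)\wedge\bigwedge_{i=1,2}(\neg p_i\to q_1\vee q_2)\;\to\;\bigvee_{i,j=1,2}(\neg p_i\to q_j),
\]
which intuitionistic logic does not prove~\cite{Plisko}. A term of the pure $\lambda$-calculus cannot play the trick, since it must commit to one of the two calls. One may then ask whether anything is left of the difference between being realizable and being provable.

This is the completeness problem for realizability. Kleene~\cite{Kleene} made the constructive meaning of the connectives precise by interpreting formulas as sets of programs, and Rose~\cite{Rose} showed that the intuitionistic propositional calculus IPC is incomplete for this interpretation. Completeness has since been recovered by changing the setting. One can replace programs by invariant functionals~\cite{Lauchli}, let the programs vary over a Beth model~\cite{vO91}, reason in an intuitionistic metatheory~\cite{CB}, or keep only implication and admit open terms~\cite{Hindley}. Closed $\lambda$-terms need none of these changes. They form a combinatory algebra to which Kleene's definition applies as it stands, and the resulting toposes have long been studied~\cite{Phoa,Longley}. As far as we know, the propositional logic of these toposes has not been determined.

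This paper shows that it is exactly IPC. The theorem covers every $\lambda$-theory that keeps solvable and unsolvable terms apart, and it covers all the connectives.

Sequentiality alone does not give this result. An untyped term need not return to the function that called it. It can swallow that function's continuation and leave with data it was only lent. The pure calculus has no run-time check against such an escape, and a defence that stops one term is defeated by another. A realizer may even use one call to measure the defence it will meet in the next.

We treat the missing check as a computational effect and simulate it, in the spirit of Castro, Cohen, Grunfeld and Miquey~\cite{CCGM}. They relate two effectful calculi by a \emph{simulation}: a relation with a translating program, required only to preserve postconditions. Simulations can exist where structural translations do not. Our translator is weaker than theirs, since it depends on a finite set of postconditions. This is enough, because a violation of the calling protocol happens in finite time and so has a finite description. Our argument for the case of atoms resembles one in~\cite{CCGM}. Their no-go theorem observes that an answer produced before a test is chosen cannot pass two incompatible tests.

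\paragraph{Contributions}
For every semi-sensible $\lambda$-theory, this paper:
\begin{itemize}
\item proves a \emph{transport theorem}: a program that returns a Boolean under every pure implementation of a check also returns one under the check itself (Theorem~\ref{thm:transport});
\item proves that a propositional formula has a uniform realizer if and only if IPC proves it, and that it suffices to let atoms range over three propositions (Theorem~\ref{thm:complete});
\item gives one substitution of arithmetical formulas, independent of the $\lambda$-theory, under which only theorems are realizable (Theorem~\ref{thm:arith}).
\end{itemize}

\paragraph{Outline}
Section~\ref{sec:overview} follows one formula through the argument. Section~\ref{sec:prelim} fixes notation and the results we cite. Section~\ref{sec:checked} introduces the checked calculus, and Section~\ref{sec:transport} simulates it in the pure one. Section~\ref{sec:complete} derives completeness. Sections~\ref{sec:related} and~\ref{sec:conc} discuss earlier work and the limits of the result. Statements marked \pf{} are proved in the appendix.

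\section{A Worked Change of Effect: Checked Calls}\label{sec:overview}

Write $\tru=\lambda xy.x$, $\fls=\lambda xy.y$ and $\langle a,b\rangle=\lambda z.zab$, and let $\Omega$ be the usual divergent term.

\paragraph{Running example}
The formula
\[
\neg\neg q\to((p\to q)\to r)\to p\vee r
\]
is a classical tautology. It fails at the root of a three-element Kripke chain in which $p$ appears at the second world and $q,r$ at the third. We want to defeat any term that claims to realize it.

\paragraph{Opponents}
Let $q$ and $r$ each be realized by one secret Boolean, $b_q$ and $b_r$. The first hypothesis is then realized by anything, so it reveals nothing. For the second hypothesis there are two cases. If $p$ is empty, we supply $h=\lambda g.b_r$. If $p$ has a secret $b_p$, we supply a function that tests its argument first. For $b_q=\tru$ this is
\[
h=\lambda g.\;g\,b_p\,b_r\,\Omega ,
\]
and for $b_q=\fls$ the last two arguments are exchanged. A well-behaved term loses. It can only learn a secret by calling $h$, and then its function $g$ has to guess $b_q$.

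\paragraph{Escapes}
An untyped term need not be well behaved. Consider
\[
M=\lambda nh.\;h\,(\lambda xu_1u_2u_3u_4.\langle\tru,x\rangle)\,\langle\fls,\tru\rangle\,\langle\fls,\fls\rangle .
\]
Against the first $h$ it returns $\langle\fls,b_r\rangle$. Against the second, its function $g$ discards the test and returns $\langle\tru,b_p\rangle$. So $M$ beats all these opponents. We can pad the call to $g$ with $L$ dummy arguments, but then another term swallows the padding as well.

\paragraph{Checks and transport}
Now add an operation $\chk(a)$. It evaluates $a$ on its own, with no access to the pending arguments, and proceeds only if the result has the shape of a Boolean. The opponent $\lambda g.\,\chk(g\,b_p)\,b_r\,\Omega$ allows no escape. It is not a pure term, but it becomes a legitimate realizer whenever $\chk$ is replaced by a pure term that fixes the two Booleans. A true realizer must therefore succeed against all such replacements. The transport theorem says that it then succeeds against $\chk$ itself.

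\section{Preliminaries: Terms, Types and Realizers}\label{sec:prelim}

Our metatheory is classical. Unexplained notions from the $\lambda$-calculus are as in~\cite{Barendregt}.

\paragraph{Terms and theories}
We write $\I=\lambda x.x$, and we call $\tru$ and $\fls$ the \emph{Booleans}. The letter $\pi$ denotes a finite list of arguments, and $\Omega^m$ is the list of $m$ copies of $\Omega$. A term is \emph{solvable} if it has a head normal form (hnf) $\lambda z_1\dots z_k.\,y\,u_1\dots u_l$. A $\lambda$-theory is \emph{semi-sensible} if it equates no solvable term with an unsolvable one, and \emph{extensional} if it contains $\eta$. Every semi-sensible theory is contained in $\mathcal H^*$. Hence solvable terms that are equal in it have hnfs with the same head variable and the same difference $k-l$ \cite[Chapters 16--17]{Barendregt}. We fix a semi-sensible theory $\T$ throughout.

\begin{lemma}[\pf]\label{lem:exact}
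If $\T$ is not extensional and $u=_\T b$ for a Boolean $b$, then $u=_\beta b$.
\end{lemma}

\paragraph{Intersection types}
We use non-idempotent intersection types. A type is either $o$ or $\mu\to\alpha$, where $\mu$ is a finite multiset of types. A context assigns a multiset to each variable, and contexts are added pointwise. The rules are
\[
\frac{}{x{:}[\alpha]\vdash x:\alpha}\qquad
\frac{\Gamma,x{:}\mu\vdash u:\alpha}{\Gamma\vdash\lambda x.u:\mu\to\alpha}\qquad
\frac{\Gamma\vdash u:[\beta_1,\dots,\beta_n]\to\alpha\quad(\Delta_i\vdash v:\beta_i)_{i\le n}}{\Gamma+\sum_i\Delta_i\vdash uv:\alpha}.
\]
The \emph{size} of a derivation is its number of rules. We cite three standard facts~\cite{deCarvalho,BKV}.
\begin{enumerate}[label=(T\arabic*)]
\item A term is typable if and only if it is solvable.
\item If $u\to_\beta v$, then $\Gamma\vdash u:\alpha$ if and only if $\Gamma\vdash v:\alpha$. A derivation for $u$ yields one for $v$ that is no larger, and strictly smaller if the step is the head step.
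\item $\Gamma\vdash u[v/x]:\alpha$ if and only if there are derivations of $\Gamma_0,x{:}[\beta_1,\dots,\beta_n]\vdash u:\alpha$ and of $\Gamma_i\vdash v:\beta_i$ with $\Gamma=\sum_{i=0}^n\Gamma_i$. The derivation for $u$ can be taken no larger than that for $u[v/x]$.
\end{enumerate}
For solvable $u$, let $|u|$ be the least size of a derivation for $u$. If $\lambda\vec z.(u\sigma)\pi$ is solvable for some substitution $\sigma$, then so is $u$, and $|u|\le|\lambda\vec z.(u\sigma)\pi|$.

\paragraph{Realizers}
A \emph{proposition} is a set of closed terms that is closed under $=_\T$. We put $\bot=\emptyset$ and
\begin{align*}
\mathcal X\wedge\mathcal Y&=\{a\mid a\,\tru\in\mathcal X,\ a\,\fls\in\mathcal Y\},\\
\mathcal X\vee\mathcal Y&=\{a\mid a\,\tru=_\T\tru,\ a\,\fls\in\mathcal X\}\cup\{a\mid a\,\tru=_\T\fls,\ a\,\fls\in\mathcal Y\},\\
\mathcal X\to\mathcal Y&=\{a\mid ax\in\mathcal Y\text{ for all }x\in\mathcal X\}.
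\end{align*}
As usual $\neg A$ is $A\to\bot$. A valuation $v$ of the atoms gives each formula $\varphi$ a value $\sem\varphi_v$. A \emph{uniform realizer} of $\varphi$ is a closed term that lies in $\sem\varphi_v$ for every $v$. Having one amounts to being valid in the realizability topos over the closed terms modulo $\T$. Every theorem of IPC has a uniform realizer~\cite{vO08}.

\section{The Checked Calculus}\label{sec:checked}

We extend the $\lambda$-calculus with two unary term constructors. The \emph{check} $\chk(a)$ is the effect used by opponents. The \emph{probe} $\prb_{\xi,H}(a)$ is an auxiliary effect, used only to simulate checks. A term is \emph{checked} if it contains no probes, and \emph{probed} if it contains no checks.

\subsection{Evaluation}

A \emph{path} is a finite sequence of positive integers, and $\varepsilon$ is the empty path. A probe is indexed by a path $\xi=j_1\dots j_n$ and a number $H$ that bounds its entries. It is associated with a pure term that walks down $\xi$ while supplying $H$ arguments at each stage.

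Put $G_n=\lambda v_1\dots v_H.x_1$ and $Z_n=\Omega^H$. For $i<n$, let $Z_i$ be the list of length $H$ with $G_{i+1}$ in place $j_{i+1}$ and $\Omega$ elsewhere, and put $G_i=\lambda v_1\dots v_H.\,v_{j_{i+1}}Z_{i+1}$. Define
\[
X_{\xi,H}[a]=\lambda x_1x_2.\;a\,G_0\,G_0\,Z_0,\qquad X_{\xi,H}=\lambda a.X_{\xi,H}[a],
\]
where $x_1$ is meant to be captured in the $G_i$. In particular $X_{\varepsilon,0}[a]=\lambda x_1x_2.\,a\,x_1x_1$.

\begin{definition}[Evaluation]\label{def:eval}
The following notions are defined by simultaneous induction, on open terms.
\begin{description}
\item[Nodes] The node of $a$ at $\varepsilon$, its \emph{root}, is $a$ itself. The root is \emph{sound} if $a\Downarrow\lambda x_1x_2z_1\dots z_k.\,x_i\,u_1\dots u_k$. Its \emph{value} is then $\tru$ if $i=1$ and $\fls$ if $i=2$. Every other node is a pair $(u,y)$ of a term and an \emph{expected} variable. It is sound if $u\Downarrow\lambda z_1\dots z_k.\,y\,u_1\dots u_k$. In both cases $k$ is the \emph{width} of the node. If the node at $\xi$ is sound, then the node at $\xi j$ is $(u_j,z_j)$ for $j\le k$, and $(z,z)$ with $z$ fresh for $j>k$.
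\item[Paths] The term $a$ is \emph{sound along} $\xi$ if its nodes at all prefixes of $\xi$, including $\xi$, are sound. It \emph{fails at} $\xi$ if it is sound along all proper prefixes, and the term of the node at $\xi$ either faults or evaluates to an hnf that is not of the required form.
\item[Steps] There are three kinds of step:
\begin{align*}
\lambda\vec z.(\lambda x.u)\,v\,\pi&\mapsto\lambda\vec z.\,u[v/x]\,\pi,\\
\lambda\vec z.\,\chk(a)\,\pi&\mapsto\lambda\vec z.\,b\,\pi&&\text{if the root of $a$ is sound with value $b$},\\
\lambda\vec z.\,\prb_{\xi,H}(a)\,\pi&\mapsto\lambda\vec z.\,X_{\xi,H}[a]\,\pi&&\text{if $a$ is sound along $\xi$}.
\end{align*}
\item[Results] We write $u\Downarrow h$, and say that $u$ \emph{evaluates}, if $u\mapsto^*h$ and $h$ is an hnf with a variable in head position. The term $u$ \emph{faults} if either $u\mapsto^*\lambda\vec z.\chk(a)\pi$ where $a$ fails at some path, or $u\mapsto^*\lambda\vec z.\prb_{\xi,H}(a)\pi$ where $a$ fails at a prefix of $\xi$.
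\end{description}
\end{definition}

Steps are deterministic, and evaluation is recursively enumerable. The \emph{cost} of an evaluation is its total number of steps, including those needed to justify other steps. A Boolean is sound along every path, with all widths $0$. A step at $\chk(a)$ looks only at the root of $a$, whereas a fault may lie anywhere in $a$. So a checked term can both evaluate and fault.

\subsection{Implementations}

An \emph{implementation} is a closed pure term $t$ with $t\,\tru=_\T\tru$ and $t\,\fls=_\T\fls$. For a checked term $N$, we write $N[t]$ for the pure term obtained by replacing each $\chk(a)$ with $t\,a$.

\begin{theorem}[Transport]\label{thm:transport}
Let $N$ be a closed checked term. If $N[t]$ is $\T$-equal to a Boolean for every implementation $t$, then $N$ evaluates, and its root is sound.
\end{theorem}

The theorem is proved in Section~\ref{sec:proof}. The first step is to show that only a finite event can go wrong. If no failure is ever reached, then the checks discard nothing that matters.

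\begin{lemma}[\pf]\label{lem:converge}
Let $N$ be a checked term that fails at no path. If $N[\I]$ is solvable, then the root of $N$ is sound.
\end{lemma}

\subsection{Pure Tests}

A finite evaluation handles only boundedly many arguments. On such an evaluation, soundness can be tested by pure terms that keep their continuation deeper than this bound.

Reserve three variables $\omega,d,e$ that are never bound. The first is a trap, later replaced by $\Omega$. The variables $\omega$ and $e$ do not occur in terms that we evaluate. Fix $L\ge1$, and for $\kappa=0,1,2$ put $m_\kappa=3L(\kappa+1)$. The \emph{frame} $F_\kappa$ is the list of length $11L$ with
\[
\lambda w\,v_1\dots v_{11L-m_\kappa}.\,w
\]
in place $m_\kappa$ and $\omega$ elsewhere. A \emph{key of kind} $\kappa$ is a term $\lambda v_1\dots v_{m_\kappa}.\,v_{m_\kappa}w$, where $w$ is arbitrary if $\kappa=0$ and $w=\I$ otherwise. We write $K_1$ and $K_2$ for the keys of kinds $1$ and $2$. An \emph{item} is a key, $\omega$ or $d$.

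Let $\xi=j_1\dots j_n$ have entries at most $L$, and let $\kappa\in\{1,2\}$. Put $g_n=K_\kappa$ and $Y_n=F_\kappa$. For $i<n$, let $Y_i$ be $F_0$ with $g_{i+1}$ put in place $j_{i+1}$, and let
\[
g_i=\lambda v_1\dots v_{m_0}.\;v_{m_0}\,(v_{j_{i+1}}Y_{i+1}).
\]
Put $U_{\xi,\kappa}=\lambda a.\,a\,g_0\,g_0\,Y_0$. With $\xi_0,\dots,\xi_n$ the prefixes of $\xi$ in increasing order, define
\begin{align*}
T_\xi&=\lambda a.\;U_{\xi_0,1}a\,\bigl(U_{\xi_0,2}a\,(\cdots(U_{\xi_n,1}a\,(U_{\xi_n,2}a))\cdots)\bigr),\\
E&=\lambda a.\;a\,(\lambda v_1\dots v_L.\tru)\,(\lambda v_1\dots v_L.\fls)\,\omega^L .
\end{align*}
Each node is tested twice. This exposes a term that answers with a key borrowed from an enclosing test.

Let $\rw$ be the closure under contexts of $\beta$-reduction and the rules
\[
\chk(a)\rw E\,a,\qquad \chk(a)\rw T_\xi\,a\,e,\qquad \prb_{\xi,H}(a)\rw T_\xi\,a\,(X_{\xi,H}\,a).
\]
This relation depends on $L$. A \emph{crash} is a term of the form $\omega\,\pi$ or $d\,v\,\pi$.

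\begin{lemma}[Tests \pf]\label{lem:tests}
Each of the following holds for all sufficiently large $L$.
\begin{enumerate}
\item If $u\mapsto u'$, then $u\rw^*u'$.
\item If $a$ is sound along $\xi$, then $T_\xi\,a\rw^*\I$. If $a$ is a Boolean, any $L$ bounding the entries of $\xi$ will do.
\item If $a$ fails at a prefix of $\xi$, then $T_\xi(a\sigma)$ rewrites to a crash for every substitution $\sigma$ of items for the free variables of $a$.
\end{enumerate}
\end{lemma}

This lemma does not yet give a pure implementation that exposes a failure. The failure is exposed by calling $T_\xi$ at chosen moments and $E$ at all others. An implementation has no state, so it must make the same calls every time. The extra calls start new computations, on which $L$ may be too small. The next section makes these computations harmless.

\section{Transport to the Pure Calculus}\label{sec:transport}

\subsection{Probes and Postconditions}

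A probed term $u$ stands for a family of pure terms, its \emph{instances}. The instance $u^0$ replaces each $\prb_{\xi,H}(a)$ by $X_{\xi,H}\,a^0$. For large $L$, the instance $u^L$ replaces it by $T_\xi\,a^L\,(X_{\xi,H}\,a^L)$, with $\Omega$ substituted for $\omega$. We write $u\approx v$ if $u^0=_\beta v^0$ and $u^L=_\beta v^L$ for all sufficiently large $L$. This is a congruence, and it is closed under substitution.

\begin{lemma}[Probes \pf]\label{lem:probes}
Let $u$ and $a$ be probed terms.
\begin{enumerate}
\item If $u\mapsto u'$, then $u\approx u'$.
\item If $a$ is sound along $\xi$, with all widths along $\xi$ at most $H$, then $\prb_{\xi,H}(a)\approx\tru$.
\item Suppose that $a$ has no free variable other than $d$ and is not sound along $\xi$. Then either $\prb_{\xi,H}(a)^0$ is unsolvable, or for all large $L$ the term $\prb_{\xi,H}(a)^L$ reduces to a term $\Omega\,\pi$ or $d\,v\,\pi$.
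\end{enumerate}
\end{lemma}

Part (3) is the purpose of probes. A probe inspects only nodes that its instance $0$ evaluates anyway. So either that instance diverges, or the inspection is finite and a large $L$ carries it out faithfully.

\begin{definition}[Failure]\label{def:failure}
If $\T$ is extensional, a \emph{program} is a closed probed term, and a pure term \emph{succeeds} if it is solvable. If $\T$ is not extensional, a program is a probed term with no free variable other than $d$, and a pure term succeeds if it is $\beta$-equal to $d$. In both cases a program $u$ succeeds if $u^0$ and all sufficiently large instances $u^L$ succeed. Otherwise $u$ is \emph{failing}.
\end{definition}

By Lemma~\ref{lem:probes}(3), if a program $a$ is not sound along $\xi$, then $\prb_{\xi,H}(a)\,\pi$ is failing for every list $\pi$ of programs.

Types now serve as postconditions, with failure as the observation. Define sets of programs by
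\[
\post o=\{u\mid u\text{ is failing}\},\qquad
\post{\mu\to\alpha}=\{u\mid uv\in\post\alpha\text{ for all }v\in\post\mu\},
\]
where $\post\mu$ is the set of programs that lie in $\post\beta$ for every $\beta\in\mu$. These sets are closed under $\approx$, and they all contain $\Omega$. The type $\mu_1\to\dots\to\mu_m\to o$ has \emph{arity} $\ari\alpha=m$.

\begin{lemma}[Adequacy \pf]\label{lem:adequacy}
Let $u$ be pure with $\Gamma\vdash u:\alpha$. If $\sigma(x)\in\post{\Gamma(x)}$ for every free variable $x$ of $u$, then $u\sigma\in\post\alpha$.
\end{lemma}

\subsection{Shields}

We want to run an arbitrary program $a$ as a Boolean and then continue with $v$. If the run of $a$ fails, the whole should fail. In no case should $a$ be able to rescue a failure of $v$, either by escaping or by tampering with the arguments that $v$ will receive. A \emph{shield} achieves this for finitely many postconditions.

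\begin{proposition}[Shields \pf]\label{prop:shield}
For every finite set $\mathcal B$ of types there is a probed term $S(a)$, with one free variable $a$, that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The instance $0$ and all large instances of $S(\tru)$ are $\T$-equal to $\I$.
\item If $a$ is a program, $\beta\in\mathcal B$ and $v\in\post\beta$, then $S(a)\,v\in\post\beta$.
\item If $a$ is a program, $\beta\in\mathcal B$ and $a\,w\,w\in\post\beta$ for all programs $w$, then $S(a)\,v\in\post\beta$ for all programs $v$.
\end{enumerate}
\end{proposition}

Put $\widehat a=\lambda w.\,\prb_{\varepsilon,0}(a)\,w\,w$, and let $H$ bound the arities of all types that occur in $\mathcal B$, at any depth. For extensional $\T$ the shield is
\begin{equation}\label{eq:ext}
S(a)=\lambda v\,v_1\dots v_H.\;\widehat a\,(v\,v_1\dots v_H).
\end{equation}
It uses $\eta$-expansion to put the relevant arguments out of the reach of $a$.

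Without $\eta$ this term violates (a), and we use a different fact. A result must now be exactly a Boolean, so a node that consumes more arguments than are present causes failure. For a finite set $\PP=\{\xi_1,\dots,\xi_n\}$ of nonempty paths with entries at most $H$, define by recursion on $n$
\begin{equation}\label{eq:int}
S_\PP(a)=\widehat a\circ S_{\PP\setminus\{\xi_1\}}(\prb_{\xi_1,H}(a))\circ\dots\circ S_{\PP\setminus\{\xi_n\}}(\prb_{\xi_n,H}(a))\circ\widehat a ,
\end{equation}
where $f\circ g=\lambda v.f(gv)$. Along a path where $a$ is narrow, the corresponding probe has no effect. Along a path where $a$ is wide, one of the two outer copies of $\widehat a$ fails first. The shield is $S_\PP$ for a large enough $\PP$.

\subsection{The Transport Theorem}\label{sec:proof}

Fix one value of $L$ for the terms $E$ and $C_\xi=\lambda a.\,T_\xi\,a\,e$. It is unrelated to the values that index instances. These terms are the ways in which $\rw$ can resolve a check. Call a type \emph{admissible} if it is a type of $E$, or of some $C_\xi$, in a context that mentions only $\omega$.

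\begin{proposition}[Simulation \pf]\label{prop:sim}
For every finite set of admissible types there is a closed probed term $t$ that lies in $\post\alpha$ for each $\alpha$ in the set, and whose instance $0$ and large instances are implementations.
\end{proposition}

Thus a single translator $t$ meets the postconditions of all the different resolutions at once.

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Since $\I$ is an implementation, $N[\I]$ is solvable. By Lemma~\ref{lem:converge} it suffices to show that $N$ fails at no path. Suppose that it fails at $\xi$. By Lemma~\ref{lem:tests}(3), for some $L$ we have
\[
\chk(N)\rw T_\xi\,N\,e\rw^*\omega\,\pi .
\]
The other kind of crash is impossible because $d$ does not occur.

Read $\chk(a)$ as $c\,a$ for a new variable $c$. The sequence then consists of $\beta$-steps and of replacements of one occurrence of $c$ by $E$ or by some $C_\zeta$. Its last term has the type $\alpha_0=[\,]\to[\,]\to o$ in a context that mentions only $\omega$. Follow the sequence backwards, using (T2) at $\beta$-steps and (T3) at replacements. This gives
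\[
c{:}[\alpha_1,\dots,\alpha_n],\ \omega{:}\nu\ \vdash\ c\,N[c]:\alpha_0 .
\]
The variable $e$ has the empty multiset throughout, so every $\alpha_i$ is admissible. Take $t$ from Proposition~\ref{prop:sim}, and put $u=t\,N[t]$. By adequacy, $u\in\post{\alpha_0}$. So $u$ applied to any two programs is failing.

On the other hand, the instance $0$ and the large instances of $u$ have the form $t'N[t']$ for implementations $t'$. By hypothesis they are $\T$-equal to Booleans. If $\T$ is extensional, then $u\,\I\,\I$ succeeds. If it is not, then $u\,d\,d$ succeeds by Lemma~\ref{lem:exact}. Both cases are contradictions.
\end{proof}

\section{Completeness}\label{sec:complete}

Fix a formula $\varphi$ and a finite Kripke model with root $w_0$. All formulas below are subformulas of $\varphi$. We turn the model into finitely many opponents.

\subsection{Scenarios}

\begin{definition}[Scenario]
A \emph{scenario} $s$ consists of a chain $w_0<\dots<w_m$ that ends in a maximal world, together with a Boolean $b_p$ for each atom $p$ of $\varphi$. A formula is \emph{true} in $s$ if $w_m$ forces it. The valuation $v_s$ sends a true atom $p$ to the $\T$-class $[b_p]$, and every other atom to $\emptyset$. The \emph{side} of a true disjunction $A\vee B$ is left if the first world of the chain that forces $A\vee B$ forces $A$. Otherwise it is right.
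\end{definition}

Truth obeys the classical truth tables, since $w_m$ is maximal. For true $A$ we define a closed checked term $\ans_A$. For every $A$ we define a checked term $\ask_A(a,k)$, which questions $a$ and then continues with $k$. The answers are
\begin{align*}
\ans_p&=b_p, \qquad\qquad \ans_{A\wedge B}=\langle\ans_A,\ans_B\rangle,\\
\ans_{A\vee B}&=\langle\tru,\ans_A\rangle\text{ or }\langle\fls,\ans_B\rangle,\text{ according to the side},\\
\ans_{A\to B}&=\I\,(\lambda x.\,\ask_A(x,\ans_B))\text{ if $A$ is true, and }\Omega\text{ otherwise}.
\end{align*}
The $\I$ in the last line ensures that using this answer costs a step. The questions are
\begin{align*}
\ask_\bot(a,k)&=\Omega,\\
\ask_p(a,k)&=\chk(a)\,k\,\Omega\text{ if }b_p=\tru,\text{ and }\chk(a)\,\Omega\,k\text{ otherwise},\\
\ask_{A\wedge B}(a,k)&=\ask_A(a\,\tru,\ \ask_B(a\,\fls,k)),\\
\ask_{A\vee B}(a,k)&=\chk(a\,\tru)\ \ask_A(a\,\fls,k)\ \ask_B(a\,\fls,k),\\
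\ask_{A\to B}(a,k)&=\ask_B(a\,\ans_A,k)\text{ if $A$ is true, and }k\text{ otherwise}.
\end{align*}
We add a superscript $s$ when the scenario matters.

\begin{lemma}[\pf]\label{lem:opponent}
Let $t$ be an implementation. If $A$ is true in $s$, then $\ans_A[t]\in\sem A_{v_s}$. If $a\in\sem A_{v_s}$, then $A$ is true in $s$, and $\ask_A(a,k)[t]=_\T k[t]$ for every $k$.
\end{lemma}

Together with Theorem~\ref{thm:transport}, this gives
\begin{equation}\label{eq:key}
M\in\sem\varphi_{v_s}\quad\Longrightarrow\quad\ask^s_\varphi(M,\tru)\text{ evaluates}.
\end{equation}

\subsection{From Evaluation to Forcing}

The rest of the argument takes place in the checked calculus, where escapes are impossible.

\begin{proposition}[\pf]\label{prop:forcing}
Let $M$ be a closed pure term. If $\ask^s_\varphi(M,\tru)$ evaluates for every scenario $s$, then $w_0$ forces $\varphi$.
\end{proposition}

The proof reveals the scenario gradually. At a world $w$, the term knows the secrets of the atoms forced at $w$, and nothing about the continuation of the chain. A Boolean that it computes in all continuations must therefore be the same in all of them. For an atom that is not yet forced, one fixed Boolean would have to equal both possible secrets.

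\begin{theorem}[Completeness]\label{thm:complete}
Let $\T$ be a semi-sensible $\lambda$-theory and $\varphi$ a propositional formula. The following are equivalent.
\begin{enumerate}
\item IPC proves $\varphi$.
\item The formula $\varphi$ has a uniform realizer.
\item Some closed term lies in $\sem\varphi_v$ for all valuations $v$ with values in $\{\emptyset,[\tru],[\fls]\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Assume (3). By \eqref{eq:key} and Proposition~\ref{prop:forcing}, the root of every finite Kripke model forces $\varphi$. IPC is complete for finite rooted Kripke models~\cite{CZ}, so (1) follows.
\end{proof}

\subsection{Arithmetical Instances}

Kleene and Rose substitute arithmetical formulas for the atoms, and they allow the realizer to depend on the substitution. This is a weaker demand than uniform realizability, so completeness for it is a stronger statement.

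Write $\bar n$ for the Church numerals. A true closed equation is realized by every closed term, and a false one by none. The connectives are interpreted as before. A term $a$ realizes $\forall x\,\theta(x)$ if $a\,\bar n$ realizes $\theta(n)$ for all $n$. It realizes $\exists x\,\theta(x)$ if, for some $n$, we have $a\,\tru=_\T\bar n$ and $a\,\fls$ realizes $\theta(n)$.

\begin{theorem}[\pf]\label{thm:arith}
There are arithmetical formulas $\theta_1(x),\theta_2(x),\dots$ with the following property. For every semi-sensible $\T$ and every propositional formula $\varphi(p_1,\dots,p_r)$, the sentence
\[
\forall x\,\varphi(\theta_1(x),\dots,\theta_r(x))
\]
is realizable if and only if IPC proves $\varphi$.
\end{theorem}

\section{Related Work}\label{sec:related}

\paragraph{Propositional realizability}
Plisko~\cite{Plisko} surveys the propositional logic of number realizability, including the counterexamples of Rose~\cite{Rose} and Ceitin. Theorem~\ref{thm:arith} is the statement that Rose refuted, with closed $\lambda$-terms in place of numbers. In particular, none of those counterexamples survives this replacement.

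\paragraph{Completeness theorems}
L\"auchli~\cite{Lauchli} proves completeness for a semantics of permutation-invariant functionals. Van Oosten~\cite{vO91} proves de Jongh's theorem using realizability over a system of combinatory algebras in a Beth model. Constable and Bickford~\cite{CB} extract proofs from uniform evidence in an intuitionistic metatheory. These three results reach predicate logic, which ours does not. They do not concern a fixed algebra of programs in a classical metatheory.

The closest result is Hindley's completeness theorem for simple type assignment~\cite{Hindley}. It treats implication in the open term model, where free variables serve as opponents. A free variable cannot choose a disjunct, and an opponent that does choose one must defend its choice. This is why we need checks.

\paragraph{Term models and simulations}
Realizability over closed $\lambda$-terms was developed by Phoa~\cite{Phoa} and Longley~\cite{Longley}. Marz, Rohr and Streicher~\cite{MRS} prove full abstraction for PCF after adding arithmetic to the untyped calculus. Our checked calculus similarly adds a primitive, which we then eliminate. The plan of eliminating it by preserving postconditions has a parallel in~\cite{CCGM}, whose simulations generalize Longley's applicative morphisms. Proposition~\ref{prop:sim} is a finite form of their translator condition and is not an instance of their definition.

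\paragraph{Techniques}
The tests adapt B\"ohm's method of extracting subterms~\cite[Chapter 10]{Barendregt}. Interpreting types through a set of failing programs follows Krivine~\cite{Krivine}. The terms $\ask$ and $\ans$ resemble higher-order contracts~\cite{FF}, and the proof of Proposition~\ref{prop:forcing} follows the pattern of intuitionistic dialogues~\cite{Felscher}.

\section{Conclusion}\label{sec:conc}

With closed $\lambda$-terms as constructions, the realizable propositional formulas are exactly the intuitionistic theorems. The proof separates two matters. Once calls are checked, a short induction turns a realizer into a proof that the formula is forced. The checks can then be removed, because a term that must work against every pure opponent cannot profit from breaking the calling protocol.

The result is propositional, and it assumes that the $\lambda$-theory is semi-sensible. We make no claim about predicate logic or about other theories. It would be interesting to know which effects can be added to the realizers without losing completeness. Ceitin's formula rules out interleaving, and the example of Section~\ref{sec:overview} suggests that control operators also deserve attention.

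\begin{thebibliography}{99}
\bibitem{Barendregt} H.~Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition, North-Holland, 1984.
\bibitem{BKV} A.~Bucciarelli, D.~Kesner and D.~Ventura. Non-idempotent intersection types for the lambda-calculus. \emph{Log. J. IGPL} 25(4):431--464, 2017.
\bibitem{deCarvalho} D.~de Carvalho. Execution time of $\lambda$-terms via denotational semantics and intersection types. \emph{Math. Structures Comput. Sci.} 28(7):1169--1203, 2018.
\bibitem{CCGM} F.~Castro, L.~Cohen, A.~Grunfeld and \'E.~Miquey. Evidence-carrying transport across effects. arXiv:2611.18147, 2026.
\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.
\bibitem{CB} R.~Constable and M.~Bickford. Intuitionistic completeness of first-order logic. \emph{Ann. Pure Appl. Logic} 165:164--198, 2014.
\bibitem{Felscher} W.~Felscher. Dialogues, strategies, and intuitionistic provability. \emph{Ann. Pure Appl. Logic} 28:217--254, 1985.
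\bibitem{FF} R.~Findler and M.~Felleisen. Contracts for higher-order functions. In \emph{ICFP}, 48--59, 2002.
\bibitem{Hindley} J.~R. Hindley. The completeness theorem for typing $\lambda$-terms. \emph{Theoret. Comput. Sci.} 22:1--17, 1983.
\bibitem{Kleene} S.~C. Kleene. On the interpretation of intuitionistic number theory. \emph{J. Symbolic Logic} 10:109--124, 1945.
\bibitem{Krivine} J.-L. Krivine. Realizability in classical logic. \emph{Panoramas et Synth\`eses} 27:197--229, 2009.
\bibitem{Lauchli} H.~L\"auchli. An abstract notion of realizability for which intuitionistic predicate calculus is complete. In \emph{Intuitionism and Proof Theory}, 227--234. North-Holland, 1970.
\bibitem{Longley} J.~Longley. \emph{Realizability Toposes and Language Semantics}. PhD thesis, University of Edinburgh, 1995.
\bibitem{MRS} M.~Marz, A.~Rohr and T.~Streicher. Full abstraction and universality via realisability. In \emph{LICS}, 174--182, 1999.
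\bibitem{vO91} J.~van Oosten. A semantical proof of De Jongh's theorem. \emph{Arch. Math. Logic} 31:105--114, 1991.
\bibitem{vO08} J.~van Oosten. \emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.
\bibitem{Phoa} W.~Phoa. From term models to domains. \emph{Inform. and Comput.} 109:211--255, 1994.
\bibitem{Plisko} V.~Plisko. A survey of propositional realizability logic. \emph{Bull. Symbolic Logic} 15:1--42, 2009.
\bibitem{Rose} G.~F. Rose. Propositional calculus and realizability. \emph{Trans. Amer. Math. Soc.} 75:1--19, 1953.
\end{thebibliography}

\appendix
\section{Appendix}

When a computation below concerns the root of a term $a$, we treat it as the node $a\,x_1x_2$ with two expected variables $x_1,x_2$. If $a\Downarrow h$, then the root is sound exactly when the hnf of $h\,x_1x_2$ has the form $\lambda z_1\dots z_k.\,x_i\,u_1\dots u_k$.

\subsection{Proofs from Section~\ref{sec:prelim}}

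\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Write $b=\lambda x_1x_2.x_i$. Then $u$ has an hnf $\lambda x_1x_2z_1\dots z_k.\,x_i\,u_1\dots u_k$. If $k=0$ we are done. Otherwise, applying both terms to $x_1x_2$ shows that $x_i=_\T\lambda z.w$ for some $w$. Then
\[
\lambda z.x_iz=_\T\lambda z.(\lambda z.w)z=_\beta\lambda z.w=_\T x_i ,
\]
so $\T$ is extensional.
\end{proof}

\subsection{Proofs from Section~\ref{sec:checked}}

\begin{proof}[Proof of Lemma~\ref{lem:converge}]
Let $u$ be a checked term and $\Pi$ a derivation of $\Gamma\vdash u[\I]:\alpha$. We prove two claims by induction on the size of $\Pi$, the first before the second.
\begin{enumerate}[label=(\roman*)]
\item If $u$ does not fault, then $u\Downarrow h$ for some $h$, and $\Gamma\vdash h[\I]:\alpha$ has a derivation no larger than $\Pi$.
\item If $(u,y)$ is a node of a term that fails at no path, then $\Gamma=y{:}[\alpha]$.
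\end{enumerate}

For (ii), the term $u$ does not fault, so $u\Downarrow h$ by (i). There is no failure at this node, so $h=\lambda z_1\dots z_k.\,y\,u_1\dots u_k$. In the derivation for $h[\I]$ we have $\alpha=\nu_1\to\dots\to\nu_k\to\gamma$, and the head $y$ has a type $\rho_1\to\dots\to\rho_k\to\gamma$. For each occurrence of a type $\beta$ in $\rho_j$ there is a smaller derivation of $u_j[\I]:\beta$. By induction its context is $z_j{:}[\beta]$. Hence $\nu_j=\rho_j$ for all $j$, and $\Gamma=y{:}[\alpha]$.

For (i), there is nothing to prove if $u$ is an hnf. If $u$ has a head $\beta$-redex, contract it and use (T2) and the induction hypothesis. The remaining case is $u=\lambda\vec z.\chk(a)\pi$. Here $\Pi$ contains a derivation of $\Delta\vdash\I\,a[\I]:\beta$ of size at least $4$, which contains a smaller derivation of $\Delta\vdash a[\I]:\beta$. Since $u$ does not fault, $a$ fails at no path. By (i) the term $a$ evaluates, so its root is sound, with some value $b$.

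Repeat the computation of the previous paragraph at this root, applying (ii) to its children. It shows that $\Delta$ is empty, and that for some $\delta$ the type $\beta$ is $[\delta]\to[\,]\to\delta$ if $b=\tru$, and $[\,]\to[\delta]\to\delta$ if $b=\fls$. So $\vdash b:\beta$ has a derivation of size $3$. Substituting it in $\Pi$ gives a smaller derivation for $(\lambda\vec z.b\,\pi)[\I]$. Since $u\mapsto\lambda\vec z.b\,\pi$, the latter term does not fault, and the induction hypothesis applies.

Finally, $N[\I]$ is typable by (T1). The term $N$ does not fail at $\varepsilon$, so it evaluates by (i), and its root is sound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
The derivations involved are finite. Take $L$ at least the entries of all paths in them, and at least two more than the number of leading abstractions and the number of arguments of every term in them. The relation $\rw$ is closed under substitution for variables other than $\omega$ and $e$. We begin with two computations. They assume that the evaluations of the nodes concerned can be reproduced by $\rw$.

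\emph{Descent.} Suppose $a$ is sound along the proper prefixes of $\zeta$, and let $u$ be the term of its node at $\zeta$. For every substitution $\sigma$ on the free variables of $a$,
\begin{equation}\label{eq:descent}
U_{\zeta,\kappa}(a\sigma)\rw^*(u\sigma')\,F_\kappa .
\end{equation}
Here $\sigma'$ extends $\sigma$, sends the expected variables of the node to $K_\kappa$, and sends all other variables bound along $\zeta$ to $\omega$ or to keys of kind $0$. To see this, consider a sound node of width $k\le L$ whose expected variables are sent to $g_i$, applied to $Y_i$. It rewrites to $g_i$ applied to a list of length $11L$ that agrees with $Y_i$ beyond place $k$. The key $g_i$ selects place $m_0$, and the term there discards the rest of the list. What remains is the child $j_{i+1}$ applied to $Y_{i+1}$, with its expected variable sent to $g_{i+1}$. This also holds when $j_{i+1}>k$.

\emph{Arrival.} Suppose further that $u$ rewrites to $\lambda z_1\dots z_k.\,y\,u_1\dots u_l$ with $k,l\le L$. Let $\sigma''$ extend $\sigma'$ by sending each $z_j$ to $\omega$. Then $(u\sigma')F_\kappa$ rewrites to $y\sigma''$ applied to $u_1\sigma'',\dots,u_l\sigma''$ and to the entries of $F_\kappa$ beyond place $k$. If $y\sigma''$ is $\omega$ or $d$, this is a crash. If it is a key of kind $\kappa'$, then it has enough arguments and selects the entry of $F_\kappa$ in place $m_{\kappa'}+k-l$. Since $|k-l|\le L$, that entry is $\omega$ unless $\kappa'=\kappa$ and $k=l$. So the result is $\I$ if $y\sigma''=K_\kappa$ and $k=l$, and a crash otherwise.

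We prove (1) and (2) together, by induction on the derivations. If $a$ is sound along $\xi$, the two computations show that $U_{\zeta,\kappa}a\rw^*\I$ for every prefix $\zeta$. Hence $T_\xi a\rw^*\I$. For a Boolean all widths are $0$ and no evaluation is needed, so any $L$ bounding the entries suffices. For (1), a $\beta$-step is a rewriting step. A step at a probe is reproduced using (2). A step at $\chk(a)$ is reproduced by $\chk(a)\rw E\,a\rw^*b$, since the width of the root is at most $L$.

We prove (3) by induction on the derivation of the failure, say at the prefix $\zeta$. The tests of shorter prefixes rewrite to $\I$, and a crash applied to arguments is a crash. So it suffices to show that one of the two tests $U_{\zeta,\kappa}(a\sigma)$ crashes and that the other crashes or rewrites to $\I$.

Suppose first that the node evaluates to an hnf of the wrong form. All values of $\sigma''$ are items, so each test crashes or gives $\I$. If test $\kappa$ gives $\I$, then $k=l$ and $y\sigma''=K_\kappa$. As the form is wrong, $y$ is not an expected variable. Hence $y$ is free in $a$ and $\sigma(y)=K_\kappa$. This cannot hold for both $\kappa=1$ and $\kappa=2$.

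Suppose next that the node faults. Its term steps to $\lambda\vec z.f(a')\pi$, where $f$ is a check or a probe and $a'$ fails at a prefix of a path $\xi'$ that $f$ may test. By \eqref{eq:descent} and (1), each test rewrites to $f(a'\sigma'')\pi'$, where $\sigma''$ substitutes items for all free variables of $a'$, including those in $\vec z$. One more step puts $T_{\xi'}(a'\sigma'')$ in head position. It crashes by the induction hypothesis.
\end{proof}

\subsection{Proofs from Section~\ref{sec:transport}}

\begin{proof}[Proof of Lemma~\ref{lem:probes}]
A step $u\mapsto u'$ is a head $\beta$-step from $u^0$ to $u'^0$. A rewriting step between probed terms gives a $\beta$-reduction or an equality between their $L$-instances, with $\Omega$ for $\omega$. So (1) follows from Lemma~\ref{lem:tests}(1).

Let $\xi$ have length $n$. Consider a sound node of width $k$ at depth $i$ on $\xi$, with its expected variables sent to $G_i$, applied to $Z_i$. If $i<n$, then in the instance $0$ and in all large instances it reduces to
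\[
(u'\sigma')\,Z_{i+1}\quad\text{if }k\le H,\qquad
\lambda z_{H+1}\dots z_k.\,(u'\sigma')\,Z_{i+1}\,\pi\quad\text{for some $\pi$, if }k>H.
\]
Here $u'$ is the term of the next node on $\xi$, and $\sigma'$ sends its expected variable to $G_{i+1}$. If $i=n$ and $k\le H$, it reduces to $x_1$. This proves (2). It also shows the following. If $a$ is sound along the proper prefixes of a prefix $\zeta$ of $\xi$, and $w$ is the term of the node at $\zeta$, then $(\lambda\vec z.X_{\xi,H}[a]\,\pi)^0$ reduces to a term of the form $\lambda\vec z\,'.(w^0\sigma)\pi'$.

For (3), we claim that a probed term $u$ with $u^0$ solvable either evaluates or faults. Use induction on $|u^0|$. The cases of an hnf and of a head $\beta$-redex are immediate from (T2). Let $u=\lambda\vec z.\prb_{\xi,H}(a)\pi$ and $u'=\lambda\vec z.X_{\xi,H}[a]\,\pi$. Then $|u'^0|<|u^0|$ by (T2). Go through the prefixes of $\xi$ in order. As long as the earlier nodes are sound, the term $w$ of the current node satisfies $|w^0|\le|u'^0|$, by the previous paragraph. So $w$ evaluates or faults. Therefore either $a$ fails at a prefix of $\xi$, and $u$ faults, or $a$ is sound along $\xi$. In the second case $u\mapsto u'$, and the induction hypothesis applies to $u'$.

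Now let $a$ be as in (3), and suppose $\prb_{\xi,H}(a)^0$ is solvable. The probe cannot take a step, so by the claim $a$ fails at a prefix of $\xi$. Apply Lemma~\ref{lem:tests}(3) with $\sigma(d)=d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adequacy}]
Use induction on the derivation. The axiom and the application rule are immediate from the definition of $\post\cdot$. For an abstraction, $(\lambda x.u)\sigma\,v\approx u\,\sigma[x\mapsto v]$, and the sets $\post\alpha$ are closed under $\approx$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shield}, extensional case]
Let $S$ be as in \eqref{eq:ext}. For $a=\tru$ we have $\widehat a\approx\I$. So $S(\tru)\approx\lambda v\,\vec v.\,v\,\vec v$, which gives (a).

Let $\beta\in\mathcal B$ have arity $m\le H$, and let $\pi$ be a list of $m$ programs. Then
\[
S(a)\,v\,\pi\approx\lambda v_{m+1}\dots v_H.\;\widehat a\,(v\,\pi\,v_{m+1}\dots v_H).
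\]
If the root of $a$ is not sound, this is failing by Lemma~\ref{lem:probes}(3), because $a$ is closed. If the root is sound, it is equivalent to a term of the form $\lambda\vec y.\,v\,\pi\,\pi'$. That term is unsolvable in every instance in which $v\,\pi$ is. This proves (b).

For (c) it suffices to show that the root of $a$ is not sound. Suppose it is sound with width $k$, and take $w=\lambda v_1\dots v_{k+m}.\I$. Up to $\approx$ and leading abstractions, $a\,w\,w\,\Omega^m$ is $w$ applied to $\max(k,m)$ arguments. So it succeeds, which contradicts $a\,w\,w\in\post\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shield}, non-extensional case]
For $\alpha=\mu_1\to\dots\to\mu_m\to o$, let $\paths\alpha$ consist of the paths $j$ and $j\xi$, where $j\le m$, $\beta\in\mu_j$ and $\xi\in\paths\beta$. Let $S=S_\PP$ as in \eqref{eq:int}, with $\PP$ the union of the sets $\paths\beta$ for $\beta\in\mathcal B$.

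Lemma~\ref{lem:probes}(2) and induction on $\PP$ give $S_\PP(\tru)\approx\I$, which proves (a). For (c), note that $S_\PP(a)\,v\approx\widehat a\,w$ for some program $w$. If the root of $a$ is not sound, then $\widehat a\,w$ is failing on all arguments. If it is sound, then $\widehat a\,w\approx a\,w\,w$. In both cases $\widehat a\,w\in\post\beta$. It remains to prove (b), which takes two claims.

Let $\mathbf n=(u,y)$ be a node of a program. For the root of $a$ we now take $\mathbf n=(a\,y\,y,\,y)$. Assume that $\mathbf n$ is sound, and that so are its descendants at all paths in $\paths\alpha$. Write $\mathbf n_j$ for its children. Call $\mathbf n$ \emph{wide for} $\alpha$ if its width exceeds $\ari\alpha$. If it is not wide, define
\[
\alpha^{\mathbf n}=\mu_1'\to\dots\to\mu_m'\to o,\qquad
\mu_j'=[\,\beta^{\mathbf n_j}\mid\beta\in\mu_j,\ \mathbf n_j\text{ is not wide for }\beta\,].
\]

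\emph{Claim 1.} Let $\sigma$ substitute programs for $y$ and for the free variables of $u$ other than $d$. If $\mathbf n$ is wide for $\alpha$, then $u\sigma\in\post\alpha$. Otherwise
\[
\sigma(y)\in\post\alpha\ \Rightarrow\ u\sigma\in\post{\alpha^{\mathbf n}},\qquad\quad
\sigma(y)\in\post{\alpha^{\mathbf n}}\ \Rightarrow\ u\sigma\in\post\alpha .
\]

We use induction on $\alpha$. Apply $u\sigma$ to programs $v_1,\dots,v_m$. If $\mathbf n$ is wide, the result is equivalent to an abstraction. An abstraction is not $\beta$-equal to $d$, so it is failing. Otherwise
\[
u\sigma\,v_1\dots v_m\approx\sigma(y)\,w_1\dots w_m ,
\]
where $w_j$ is the term of $\mathbf n_j$ under a substitution that sends its expected variable to $v_j$.

For the first implication, let $v_j\in\post{\mu_j'}$ and $\beta\in\mu_j$. If $\mathbf n_j$ is wide for $\beta$, then $w_j\in\post\beta$ by induction. If not, then $v_j\in\post{\beta^{\mathbf n_j}}$, and the second implication for $\beta$ gives $w_j\in\post\beta$. So $w_j\in\post{\mu_j}$, and $\sigma(y)\,\vec w$ is failing. For the second implication, let $v_j\in\post{\mu_j}$. The first implication for the relevant $\beta$ gives $w_j\in\post{\mu_j'}$, and again $\sigma(y)\,\vec w$ is failing.

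\emph{Claim 2.} Suppose that $\paths\alpha\subseteq\PP$ and that $H$ bounds all arities in $\alpha$. Then $S_\PP(a)$ maps $\post\alpha$ into $\post\alpha$, for every program $a$.

We use induction on the size of $\PP$, for all $\alpha$ and $a$ at once. Recall that $S_\PP(a)\,v\approx\widehat a\,w$ for some $w$. If the root $\mathbf n$ of $a$ is not sound, or is wide for $\alpha$, then $\widehat a\,w$ is failing on any $m=\ari\alpha$ arguments, and we are done. So assume that $\mathbf n$ is sound and not wide. Then $\widehat a\,w\approx a\,w\,w$, so Claim 1 applies to $\widehat a$.

Suppose first that $a$ is not sound along some $\xi\in\PP$. Put $a'=\prb_{\xi,H}(a)$, and let $\gamma=[\,]\to\dots\to[\,]\to o$ have arity $m$. Then $\post\gamma\subseteq\post\alpha$, the set $\paths\gamma$ is empty, and $\gamma^{\mathbf n}=\gamma$. The factor for $\xi$ in \eqref{eq:int} sends every program to one of the form $\widehat{a'}\,w'$, up to $\approx$. If the root of $a'$ is not sound, this is failing on all arguments. If it is sound, this is equivalent to $a'w'w'$, which is failing on all arguments by Lemma~\ref{lem:probes}(3). So this factor sends every program into $\post\gamma$. The middle factors to its left preserve $\post\gamma$ by induction, and $\widehat a$ does so by Claim 1. Hence $S_\PP(a)\,v\in\post\gamma\subseteq\post\alpha$.

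Now suppose that $a$ is sound along every path in $\PP$, and put $\alpha'=\alpha^{\mathbf n}$. By Claim 1, $\widehat a$ maps $\post\alpha$ into $\post{\alpha'}$ and $\post{\alpha'}$ into $\post\alpha$. So it suffices to show that the middle factor for each $\xi\in\PP$ preserves $\post{\alpha'}$. If $\xi\notin\paths\alpha'$, then $\paths\alpha'\subseteq\PP\setminus\{\xi\}$, and the induction hypothesis applies. If $\xi\in\paths\alpha'$, then by the definition of $\alpha'$ each node along $\xi$ has width at most the arity of a type occurring in $\alpha$. These widths are at most $H$, so $\prb_{\xi,H}(a)\approx\tru$ by Lemma~\ref{lem:probes}(2). The factor is then equivalent to $\I$. This proves Claim 2, and with it (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
The terms $E$ and $C_\xi$ are abstractions, so the given types have the form $\mu_i\to\beta_i$. Let $S$ be a shield for the set of the $\beta_i$. Choose paths $\xi_1,\dots,\xi_r$ such that each given type is a type of $E$ or of some $C_{\xi_l}$. In the rest of this proof, $\omega$ is replaced by $\Omega$ in $E$ and $T_\xi$. Put
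\[
D_l(a)=\lambda x_1x_2.\;T_{\xi_l}\,a\,x_1,\qquad
t=\lambda a.\;S(D_1(a))\,\bigl(\cdots\bigl(S(D_r(a))\,(E\,a)\bigr)\cdots\bigr).
\]
For a Boolean $b$ we have $D_l(b)=_\beta\tru$ by Lemma~\ref{lem:tests}(2), and $E\,b=_\beta b$. By property (a), the instance $0$ and the large instances of $t$ are implementations.

Let $a\in\post{\mu_i}$. We show that $t\,a\in\post{\beta_i}$. If $\mu_i\to\beta_i$ is a type of $E$, then adequacy gives $E\,a\in\post{\beta_i}$, and we apply (b) $r$ times. Suppose it is a type of $C_{\xi_l}$. The context assigns the empty multiset to $e$, so adequacy allows any program $w$ to be substituted for $e$. Thus
\[
D_l(a)\,w\,w\approx T_{\xi_l}\,a\,w\in\post{\beta_i}\qquad\text{for every program }w.
\]
By (c), the $l$-th shield returns an element of $\post{\beta_i}$. By (b), the shields to its left preserve this.
\end{proof}

\subsection{Proofs from Section~\ref{sec:complete}}

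\begin{proof}[Proof of Lemma~\ref{lem:opponent}]
We prove both statements by induction on the formula, and omit $[t]$ and $v_s$ from the notation. For $\bot$ there is nothing to prove. If $a\in\sem p$, then $p$ is true and $t\,a=_\T b_p$, so $\ask_p(a,k)=_\T k$. If $p$ is true, then $b_p\in\sem p$. Conjunction follows directly from the induction hypothesis. So does disjunction: the side of a true disjunction is true, and for $a\in\sem{A\vee B}$ the term $t\,(a\,\tru)$ selects the question for the disjunct that $a\,\fls$ realizes.

Suppose $A\to B$ is true. If $A$ is false, then $\sem A$ is empty by induction, so $\Omega\in\sem{A\to B}$. If $A$ is true, then so is $B$. For $x\in\sem A$ we then get $\ans_{A\to B}\,x=_\T\ans_B\in\sem B$.

Conversely, let $a\in\sem{A\to B}$. If $A$ is false, then $A\to B$ is true and $\ask_{A\to B}(a,k)=k$. If $A$ is true, then $a\,\ans_A\in\sem B$. So $B$ is true, and $\ask_B(a\,\ans_A,k)=_\T k$.
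\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forcing}]
Say that a checked term \emph{yields $b$ within $n$} if its root is sound with value $b$ and its evaluation has cost at most $n$. In a given scenario, define when a checked term $a$ \emph{passes} a formula within $n$:
\begin{itemize}
\item it never passes $\bot$;
\item it passes $p$ if it yields $b_p$ within $n$;
\item it passes $A\wedge B$ if $a\,\tru$ passes $A$ and $a\,\fls$ passes $B$;
\item it passes $A\vee B$ if $a\,\tru$ yields $\tru$ and $a\,\fls$ passes $A$, or if $a\,\tru$ yields $\fls$ and $a\,\fls$ passes $B$;
\item it passes $A\to B$ if $A$ is false or $a\,\ans_A$ passes $B$.
\end{itemize}
All conditions on the right are meant within the same $n$. Since $\Omega\,\pi$ does not evaluate, induction on $A$ gives the following fact.
\begin{enumerate}[label=($*$)]
\item If $\lambda\vec z.\,\ask_A(a,k)\,\pi\Downarrow h$ with cost at most $n$, then $a$ passes $A$ within $n$, and $\lambda\vec z.\,k\,\pi\Downarrow h$ with cost at most $n$.
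\end{enumerate}

A \emph{position} is a chain $w_0<\dots<w$, not necessarily ending in a maximal world, together with Booleans $b_p$ for the atoms forced at $w$. Its \emph{completions} are the scenarios that extend both the chain and the choice of Booleans. Every position has a completion.

Introduce a marked variable $y_C$ for each implication $C$. A \emph{term of the position} is a pure term $a$ such that $w$ forces $C$ whenever $y_C$ is free in $a$. It may have unmarked free variables as well. For a completion $s$, let $a^s$ be the result of replacing each $y_C$ by $\ans^s_C$.

If $w$ forces $A$, then there is a term $\rho_A$ of the position with $\rho_A^s=\ans_A^s$ in every completion. It is defined like $\ans_A$, except that $\rho_C=y_C$ for an implication $C$. This is well defined because the position fixes the Booleans of the atoms forced at $w$ and the sides of the disjunctions forced at $w$, and those sides are forced at $w$.

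We prove two claims, for all positions and all their terms $a$.
\begin{enumerate}[label=(\Roman*)$_n$]
\item If $a^s$ yields a Boolean within $n$ in every completion, then it yields the same Boolean in all of them.
\item If $a^s$ passes $C$ within $n$ in every completion, then $w$ forces $C$.
\end{enumerate}

First, (I)$_n$ implies (II)$_n$, by induction on $C$. The case $\bot$ is vacuous, and conjunction is immediate. For an atom $p$, claim (I)$_n$ shows that $b_p$ is the same in all completions. If $w$ did not force $p$, there would be completions with either value of $b_p$. So $w$ forces $p$. For a disjunction, (I)$_n$ shows that $(a\,\tru)^s$ selects the same disjunct in all completions, and the induction hypothesis applies to $a\,\fls$.

For $C=A\to B$, let $w'\ge w$ force $A$. If $w'\neq w$, extend the position by $w'$, choosing Booleans for the newly forced atoms arbitrarily. Every completion of the new position is a completion of the old one, and $A$ is true in it. So $(a\,\rho_A)^s$ passes $B$ within $n$ in all these completions. By induction $w'$ forces $B$. Hence $w$ forces $A\to B$.

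Next we prove (I)$_n$, assuming both claims for smaller bounds. If $a$ has a head redex, contract it. This is one step in every completion, so (I)$_{n-1}$ applies. Otherwise $a=\lambda\vec z.\,y\,\pi$. If $y$ is not a free marked variable, then $a^s$ is an hnf whose value does not depend on $s$.

In the remaining case $y=y_{A\to B}$, and $w$ forces $A\to B$. Since $a^s$ evaluates, $\ans^s_{A\to B}$ is not $\Omega$. So in every completion $A$ is true, and $a^s$ takes one or two steps to
\[
\lambda\vec z\,'.\;\ask^s_A(a_1^s,\ans^s_B)\;\pi_1^s .
\]
Here $a_1$ is the first entry of $\pi$ and $\pi_1$ is the rest. If $\pi$ is empty, then $a_1$ is a new variable, appended to $\vec z$. By ($*$), the term $a_1^s$ passes $A$ within $n-1$ in every completion. By (II)$_{n-1}$, the world $w$ forces $A$, and hence $B$. So $a'=\lambda\vec z\,'.\,\rho_B\,\pi_1$ is a term of the position. By ($*$) again, $a'^s$ yields the same Boolean as $a^s$ within $n-1$. Claim (I)$_{n-1}$ finishes the induction.

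Finally, there are only finitely many scenarios. By the hypothesis and ($*$), there is an $n$ such that $M$ passes $\varphi$ within $n$ in all of them. Apply (II)$_n$ to any position whose chain consists of $w_0$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Fix a recursive enumeration $(\varphi_n,M_n)$ of all pairs of a propositional formula and a closed pure term. Define valuations $v_n$ as follows. If IPC proves $\varphi_n$, all atoms are empty. Otherwise take the first finite rooted countermodel of $\varphi_n$. By Proposition~\ref{prop:forcing} there is a scenario $s$ in it for which $\ask^s_{\varphi_n}(M_n\bar n,\tru)$ does not evaluate. Take the first such $s$, and put $v_n=v_s$. By \eqref{eq:key},
\begin{equation}\label{eq:diag}
M_n\,\bar n\notin\sem{\varphi_n}_{v_n}\qquad\text{whenever IPC does not prove }\varphi_n .
\end{equation}

Evaluation is recursively enumerable and does not depend on $\T$. So for each $i$ and each Boolean $b$, the set of $n$ with $v_n(p_i)=[b]$ is arithmetical and independent of $\T$. Define it by a formula $\chi_{i,b}(x)$ built from equations and $\bot$ by $\wedge$, $\to$ and $\forall$. By the usual induction, each such formula has a closed term that realizes all its true numerical instances, and its false instances have no realizer. Put
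\[
\theta_i(x)=\neg\neg\chi_{i,\tru}(x)\vee\neg\neg\chi_{i,\fls}(x).
\]
If $v_n(p_i)=[b]$, then the realizers of $\theta_i(n)$ are the terms $a$ with $a\,\tru=_\T b$. If $v_n(p_i)$ is empty, there are none. So $\lambda a.a\,\tru$ and $\lambda a.\langle a,a\rangle$ convert between realizers of $\theta_i(n)$ and elements of $v_n(p_i)$, uniformly in $n$. By induction on $\varphi$, there are closed terms that convert in both directions between realizers of $\varphi(\vec\theta(n))$ and elements of $\sem\varphi_{v_n}$, uniformly in $n$. Let $J$ be the one in the forward direction.

Suppose $R$ realizes $\forall x\,\varphi(\vec\theta(x))$. Put $M=\lambda x.J(Rx)$, and choose $n$ with $(\varphi_n,M_n)=(\varphi,M)$. Then $M_n\bar n\in\sem{\varphi_n}_{v_n}$, so IPC proves $\varphi$ by \eqref{eq:diag}. Conversely, if IPC proves $\varphi$ and $M$ is a uniform realizer of it, then $\lambda x.M$ realizes the sentence.
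\end{proof}

\end{document}
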